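\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Cut}{\mathrm{Cut}}
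\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}

\title{Curvature-dimension conditions for sub-Riemannian structures of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barilari, Mondino and Rizzi proved that compact fat sub-Riemannian manifolds satisfy the condition $\CD(\beta,n)$ for gauge metric measure spaces. We extend this to all compact real-analytic structures, and to an open and dense set of smooth ones, with no restriction on step, rank or abnormal geodesics. We determine exactly which natural gauges can be used, and we characterize the smooth structures for which our inequality holds.
\end{abstract}

\tableofcontents

\section{Introduction}

A lower bound on the Ricci curvature controls how measures are distorted along geodesics. This observation underlies the conditions $\CD(K,N)$ of Lott, Sturm and Villani, which fail on every sub-Riemannian manifold that is not Riemannian \cite{J,RS}. The weaker measure contraction property $\MCP(0,N)$ does survive in some cases. Juillet \cite{J} proved it for the Heisenberg groups. Badreddine and Rifford \cite{BaR} proved it for compact real-analytic structures of step two, and for Carnot groups whose distance is locally Lipschitz in charts away from the diagonal.

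To bring Riemannian and sub-Riemannian spaces under one definition, Barilari, Mondino and Rizzi \cite{BMR} introduced the conditions $\CD(\beta,n)$, in which distortion is measured by a \emph{gauge function} rather than by the distance. They proved that every compact \emph{fat} structure satisfies such a condition, and deduced the classical $\MCP$ \cite[Thm.~9.23, Cor.~9.24]{BMR}. Fat structures have constant rank, step two, and no non-trivial abnormal geodesics.

Two later results limit what can be expected beyond this class. Borza and Rizzi \cite{BoR} showed that every $\MCP(K,N)$ fails for the Martinet and Engel structures, which are real-analytic and of step three. Rizzi and Zhang \cite{RZ} showed that it can fail in step two if the structure is only smooth. We prove here that the gauge theory nevertheless contains all compact real-analytic structures, as well as the generic smooth one.

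\subsection*{Gauge metric measure spaces}

A sub-Riemannian metric measure space (m.m.s.) $(M,\sfd,\mm)$ is a connected manifold of dimension $n\geq2$, with a smooth positive measure $\mm$ and a complete distance $\sfd$ defined by a bracket-generating family of smooth vector fields. The rank may vary. We fix a \emph{reference}, that is, a complete Riemannian metric $g_R$ whose distance satisfies $\sfd_R\leq\sfd$. Let $c=\frac12\sfd^2$ and, as in \cite[Sec.~7]{BMR},
\[
\sfD(x,y):=\limsup_{z,w\to x}\frac{|c(z,y)-c(w,y)|}{\sfd_R(z,w)}\in[\sfd(x,y),+\infty].
\]
A \emph{natural gauge} is a function $\sfF=f(\sfd,\sfD)$, where $f(a,s)\in[0,+\infty]$ is defined for $0<a<+\infty$ and $a\leq s\leq+\infty$, is continuous and homogeneous of degree one, and is finite for $s<+\infty$. (In \cite{BMR}, $f$ is also defined and continuous at $a=0$. We drop this requirement, since values on the diagonal are never used.) Our main example is
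\[
\sfG:=\sqrt{\sfd\,\sfD}.
\]
On a Riemannian manifold which is its own reference, $\sfG=\sfd$.

A \emph{distortion coefficient} is a quotient $\beta_t(\theta)=\sfs(t\theta)/\sfs(\theta)$, where $\sfs$ is continuous and asymptotic at zero to a positive multiple of $\theta^N$, $N\geq1$. It is extended by a limit to $\theta=0$, and by a lower limit to $\theta=+\infty$ and from the first positive zero of $\sfs$ on. For $t\in(0,1)$ the function $\beta_t:[0,+\infty)\to(0,+\infty]$ is continuous, and $\beta_t(0)=t^N$ \cite[Sec.~3.3]{BMR}.

Let $\U_n(\mu)=\exp(-\Ent(\mu|\mm)/n)$, where $\Ent(\rho\mm|\mm)=\int\rho\log\rho\,\di\mm$, and $\Ent=+\infty$ on measures that are not absolutely continuous. Write $\ee_t(\gamma)=\gamma_t$. The condition $\CD(\beta,n)$ with gauge $\sfF$ asks the following. If $\mu_0,\mu_1$ are probability measures with compact disjoint supports and $\mu_1$ has finite entropy, then for some optimal dynamical plan $\nu$ for the cost $c$, and all $t\in(0,1)$, the measure $\mu_t=(\ee_t)_\sharp\nu$ satisfies
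\begin{equation}\label{eq:CD}
\U_n(\mu_t)\geq e^{\frac1n\int\log\beta_{1-t}(\sfF(\gamma_1,\gamma_0))\,\di\nu}\,\U_n(\mu_0)+e^{\frac1n\int\log\beta_t(\sfF(\gamma_0,\gamma_1))\,\di\nu}\,\U_n(\mu_1).
\end{equation}
It holds \emph{in the strong sense} if every such $\nu$ works. The condition $\MCP(\beta)$ is the special case of a Dirac mass $\mu_0$.

\subsection*{Real-analytic and generic structures satisfy the curvature-dimension condition}

The next statement involves structures of \emph{finite type} (Definition~\ref{def:finitetype}), a condition on a finite jet of the structure. Fat structures are of finite type, and so is an open and dense set of smooth structures of any rank $k\geq2$ (Proposition~\ref{prop:generic}).

\begin{theorem}[Real-analytic and generic structures are $\CD$]\label{thm:main}
Let $(M,\sfd,\mm)$ be a compact $n$-dimensional sub-Riemannian m.m.s.\ whose structure is real-analytic or of finite type. Then there are $N\geq1$ and $C>0$ such that $\CD(\beta,n)$ holds in the strong sense, with gauge $\sfG=\sqrt{\sfd\,\sfD}$ and
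\begin{equation}\label{eq:beta}
\sfs(\theta)=\theta^Ne^{C\theta},\qquad\text{that is,}\qquad\beta_t(\theta)=t^Ne^{-C(1-t)\theta}.
\end{equation}
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item Neither $\mm$ nor $g_R$ has to be analytic, and the transport may run along abnormal geodesics.
\item Since $\sfG\leq\sfD$, the conclusion also holds for the gauge $\sfD$ of \cite[Thm.~9.23]{BMR}. Our $N$ is not explicit in general. In the fat case the proof recovers the order $3n-2k$ obtained there (Remark~\ref{rmk:fat}).
\item The gauge $\sfG$ is finite and continuous outside the cut locus. It is locally bounded away from the diagonal if there are no non-trivial abnormal geodesics \cite[Sec.~7]{BMR}, which is the generic case in constant rank $k\geq3$ \cite{CJT}. In general, geodesics with infinite gauge receive the weight $\beta_t(+\infty)=0$. We do not prove that $\sfG(x,\cdot)$ is always finite almost everywhere, which amounts to the minimizing Sard property. Theorem~\ref{thm:density} gives a finer form of \eqref{eq:CD}, which is informative whether or not $\sfG$ is integrable.
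\end{enumerate}

\subsection*{Optimality}

The gauge and the exponential decay in Theorem~\ref{thm:main} cannot be improved, and the hypothesis on the structure cannot be dropped.

\begin{theorem}[Optimality]\label{thm:optimal}
\leavevmode
\begin{enumerate}[(i)]
\item Let $f$ define a natural gauge. Every compact real-analytic sub-Riemannian m.m.s., with any reference, satisfies $\CD(\beta,n)$ with gauge $f(\sfd,\sfD)$ for some distortion coefficient $\beta$ if and only if
\begin{equation}\label{eq:threshold}
\liminf_{s\to+\infty}\frac{f(1,s)}{\sqrt s}>0.
\end{equation}
\item There is a real-analytic example on the three-torus for which $\MCP(\beta)$ with gauge $\sfG$ forces $\beta_{1/2}(\theta)\leq e^{-3\theta/2}$ for all large $\theta$.
\item There is a smooth example on the three-torus for which $\MCP(\beta)$ fails for every natural gauge and every $\beta$.
\end{enumerate}
\end{theorem}

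\subsection*{A characterization in the smooth case}

Theorem~\ref{thm:main} follows from an exact criterion. It is stated in terms of a linear inequality for the adjoint equation along short normal geodesics, which we call \emph{observability} (Definition~\ref{def:obs}). Let $\Delta$ denote the sub-Laplacian of $\mm$, and $\Cut(M)$ the cut locus.

\begin{theorem}[Characterization]\label{thm:char}
For a compact smooth sub-Riemannian m.m.s., the following are equivalent:
\begin{enumerate}[(a)]
\item $\CD(\beta,n)$ holds in the strong sense with gauge $\sfG$, for some $\beta$ as in \eqref{eq:beta};
\item $\MCP(\beta)$ holds with gauge $\sfG$, for some $\beta$ as in \eqref{eq:beta};
\item there are $N,C>0$ such that $\Delta c(x,\cdot)(y)\leq N+C\,\sfG(x,y)$ for all $(x,y)\notin\Cut(M)$, $x\neq y$;
\item the structure is observable.
\end{enumerate}
\end{theorem}

\subsection*{Strategy and related work}

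The idea of bounding the horizontal Hessian of $c$ by lifting horizontal vectors to controls of bounded norm is due to Badreddine and Rifford \cite{BaR}. They obtain such lifts for real-analytic structures of constant rank and \emph{bounded} covectors. The example of \cite{RZ} shows that this step breaks down in the smooth category, and it motivates the implication (c)$\Rightarrow$(d).

In higher step, the covectors $\lambda$ of minimizing geodesics can be unbounded. The point of Section~\ref{sec:comparison} is that minimality still bounds the values of $\lambda$ on brackets of length two by a multiple of $1+\sqrt{\sfd|\lambda|}$. This is a quantitative version of the classical derivation of the Goh condition from oscillating controls \cite{AS,AL}, and it is the source of the square root in $\sfG$.

In Section~\ref{sec:observable} we rewrite the geodesic equation in variables which stay small even though $\lambda$ does not. We then use the stabilization of a chain of modules, a device familiar from the oscillation theory of ODEs \cite{NY}. The genericity argument is in the spirit of \cite{CJT}.

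Section~\ref{sec:transport} passes to optimal transport. The interpolation inequalities of \cite{BR}, used in \cite{BMR}, exclude abnormal geodesics. We use instead an approximation by Dirac masses, as in \cite{CH,CM}, and an argument of Agrachev and Lee \cite{AL} for Lipschitz potentials.

Section~\ref{sec:examples} proves Theorem~\ref{thm:optimal}, with examples modelled on those of \cite{BoR} and \cite{MR}. It also treats Lie groups, including all Carnot groups, and Riemannian approximations.

\section{Preliminaries and notation}

\subsection{Geodesics and the cut locus}

Geodesics are length-minimizing, have constant speed and are defined on $[0,1]$. Let $H$ be the sub-Riemannian Hamiltonian and $|\cdot|$ the norm of $g_R$, so that $2H(\lambda)\leq|\lambda|^2$. An \emph{extremal} is an integral curve of $\vec H$, and a geodesic is \emph{normal} if it lifts to an extremal. We use the following facts; see \cite{ABB} and \cite[App.~A]{BMR}.

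\begin{enumerate}[(F1)]
\item Every geodesic is normal or abnormal, and segments of abnormal geodesics are abnormal. A normal geodesic is abnormal if and only if it has two distinct normal lifts. In that case its initial covectors are critical points of the exponential map.
\item We have $(x,y)\notin\Cut(M)$ when there is a unique geodesic from $x$ to $y$, it is normal, and its initial covector is a regular point of $\exp_x$. Such pairs form an open set on which $c$ is smooth. There the lift satisfies $\lambda_0=-\di_xc(\cdot,y)$ and $\lambda_1=\di_yc(x,\cdot)$, so that $\sfD(x,y)=|\lambda_0|$ and $\sfD(y,x)=|\lambda_1|$.
\item If a geodesic has no non-trivial abnormal segment, then $\gamma_t$ is not conjugate to $\gamma_0$ for $0<t<1$.
\item For every $y\in M$, a dense set of covectors in $T^*_yM$ has the property that no non-trivial segment of the corresponding curve with endpoint $y$ is abnormal. This holds for the ample covectors \cite[Sec.~5.2]{ABR}.
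\end{enumerate}

Given $\gamma_t=\exp_x(t\lambda)$, let $J(t)\geq0$ be the Jacobian at $\lambda$ of $\exp_x(t\,\cdot)$, with respect to $\mm$ and a Lebesgue measure on $T_x^*M$. Suppose that $\gamma|_{[0,t]}$ is minimizing and $(x,\gamma_t)\notin\Cut(M)$. Then nearby curves of this family have as velocity $1/t$ times the horizontal gradient of $c(x,\cdot)$, and Liouville's formula gives
\begin{equation}\label{eq:liouville}
t\,\frac{\di}{\di t}\log J(t)=\Delta c(x,\cdot)(\gamma_t).
\end{equation}

\begin{lemma}\label{lem:jacobian}
Assume $\MCP(\beta)$ with a natural gauge $\sfF$. If $(x,y)\notin\Cut(M)$ and $x\neq y$, then along the geodesic from $x$ to $y$ we have $J(t)/J(1)\geq\beta_t(\sfF(x,y))$ for $t\in(0,1)$.
\end{lemma}
\begin{proof}
Let $\mu_1$ be uniform on a small closed ball $B$ around $y$. Then $\mu_t$ is concentrated on the image $B_t$ of $B$ under $\exp_x(t\exp_x^{-1})$, and Jensen's inequality gives $\mm(B_t)\geq\mm(B)\inf_B\beta_t(\sfF(x,\cdot))$. Apply the area formula and shrink $B$.
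\end{proof}

\subsection{Local frames and observability}

A \emph{local frame} at $o\in M$ consists of a chart centred at $o$ and of smooth vector fields $X_1,\dots,X_k$ on its domain, not necessarily independent, such that $2H(\lambda)=\sum_i\langle\lambda,X_i\rangle^2$. The structure is \emph{real-analytic} if every point has a local frame which is real-analytic in its chart. For $v\in\R^k$ let $X_v=\sum_iv_iX_i$. For a covector $\lambda$ set
\[
u_i=\langle\lambda,X_i\rangle,\qquad b_{ij}=\langle\lambda,[X_i,X_j]\rangle,\qquad\omega(\lambda)=|b|+\sqrt{|u|\,|\lambda|}.
\]
The function $\omega$ is homogeneous of degree one, and $|u|\leq\omega$. Near $o$ we may replace $|\lambda|$ by the Euclidean norm of the chart, which changes $\omega$ by a bounded factor.

Let $\lambda\in T_y^*M$, with $y$ close to $o$ and $|u|$ small. We always consider the extremal $(\gamma_t,\lambda_t)_{t\in[0,1]}$ with \emph{final} value $\lambda_1=\lambda$. It stays over the chart, its control $u(t)$ has constant norm $|u|$, and
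\[
\dot\gamma_t=X_{u(t)}(\gamma_t),\qquad\dot\lambda_t=-\lambda_t\,DX_{u(t)}(\gamma_t).
\]
For $\eta\in T_y^*M$, the \emph{output} $\phi:[0,1]\to\R^k$ is defined by
\begin{equation}\label{eq:adjoint}
\dot\eta_t=-\eta_t\,DX_{u(t)}(\gamma_t),\qquad\eta_1=\eta,\qquad\phi_i(t)=\langle\eta_t,X_i(\gamma_t)\rangle.
\end{equation}
Let $E$ be the end-point map based at $\gamma_0$, and let $L:L^2([0,1],\R^k)\to T_yM$ be its differential at the control $u$. Then $L^*\eta=\phi$ and $L^*\lambda=u$, and $\gamma$ is abnormal exactly when $L$ is not onto. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$.

\begin{definition}[Observability]\label{def:obs}
A local frame at $o$ is \emph{observable} if there are $r,A>0$ such that
\begin{equation}\label{eq:obs}
|\phi(1)|\leq A\|\phi\|
\end{equation}
for all $y$ near $o$ and all $\lambda,\eta\in T_y^*M$ with $\omega(\lambda)\leq r$. The structure is observable if every point has an observable local frame.
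\end{definition}

Since $\langle\eta,X_v(y)\rangle=\phi(1)\cdot v$, by duality \eqref{eq:obs} holds for all $\eta$ if and only if
\begin{equation}\label{eq:lift}
\text{for every $v\in\R^k$ there is $w$ with }\ Lw=X_v(y)\ \text{ and }\ \|w\|\leq A|v|.
\end{equation}
Note that $\omega(\lambda)\leq r$ puts no bound on $|\lambda|$.

\section{Sub-Laplacian comparison}\label{sec:comparison}

Fix a local frame at $o$. In this section $y$ ranges in a small neighbourhood of $o$, and $\delta\in(0,1)$ is so small that all curves below remain in a fixed compact part of the chart. Constants do not depend on $y$ or $\lambda$.

\subsection{The second variation}

For $\lambda\in T_y^*M$ and $w\in L^2([0,1],\R^k)$ let
\[
\ell(z)=\langle\lambda,z-y\rangle,\qquad W=\int_0^1w,\qquad B(w)=\sum_{i,j}b_{ij}\iint_{s<t}w_i(s)w_j(t)\,\di s\,\di t,
\]
where $b$ is evaluated at $\lambda$. If $F$ is smooth near $y$ and $\di_yF=\lambda$, then $u$ is a critical point of $\frac12\|\cdot\|^2-F\circ E$. We denote by $Q_F$ the second differential of this functional at $u$.

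\begin{lemma}[Second variation]\label{lem:second}
Let $|u|\leq\delta$. For $\|w\|\leq2\delta$ we have
\begin{align}
E(u+w)-y&=X_W(y)+O\big((|u|+\|w\|)\|w\|\big),\label{eq:first}\\
\ell(E(u+w))&=(u,w)+\tfrac12X_W^2\ell(y)+\tfrac12B(w)+O\big((|u|+\|w\|)\,|\lambda|\,\|w\|^2\big).\label{eq:second}
\end{align}
Moreover, for any $w$ and $v$ such that $Lw=X_v(y)$,
\begin{equation}\label{eq:key}
Q_F(w)=\|w\|^2-X_v^2F(y)-B(w)-\sum_{i,j}b_{ij}v_iW_j+O\big(|u|\,|\lambda|\,(\|w\|^2+|v|^2)\big).
\end{equation}
In particular, if $\omega(\lambda)\leq1$, then
\begin{equation}\label{eq:keysmall}
\big|Q_F(w)-\|w\|^2+X_v^2F(y)\big|\leq C\omega(\lambda)\,(\|w\|^2+|v|^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Phi_t$ be the flow of $X_{u(\cdot)}$ from time $t$ to time $1$, and let $Y_i^t=(\Phi_t)_*X_i$. Then $\|Y_i^t-X_i\|_{C^1}\leq C|u|$ and $\langle\lambda,Y_i^t(y)\rangle=u_i(t)$. The image under $\Phi_t$ of the trajectory with control $u+w$ is the solution of $\dot\zeta_t=Y^t_{w(t)}(\zeta_t)$, $\zeta_0=y$. Thus $E(u+w)=\zeta_1$ and $|\zeta_t-y|\leq C\|w\|$, which gives \eqref{eq:first}. Integrating twice,
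\[
\ell(\zeta_1)=(u,w)+\iint_{s<t}\big(Y^s_{w(s)}Y^t_{w(t)}\ell\big)(\zeta_s)\,\di s\,\di t.
\]
Here $Y_i^sY_j^t\ell(\zeta_s)=X_iX_j\ell(y)+O((|u|+\|w\|)|\lambda|)$. The skew-symmetric part of $X_iX_j\ell(y)$ is $b_{ij}/2$, and \eqref{eq:second} follows.

Since $F-\ell$ has a critical point at $y$, from \eqref{eq:second} we get
\[
Q_F(w)=\|w\|^2-D^2F(Lw,Lw)-X_W^2\ell(y)-B(w)+O(|u|\,|\lambda|\,\|w\|^2).
\]
If $Lw=X_v(y)$, then $D^2F(Lw,Lw)=X_v^2F(y)-X_v^2\ell(y)$, and $X_{W-v}(y)=O(|u|\,\|w\|)$ by \eqref{eq:first}. Now apply to $\ell$, at $y$, the identity
\[
X_W^2-X_v^2=X_{W-v}X_{W+v}+[X_v,X_{W-v}].
\]
The first term on the right contributes $O(|u|\,|\lambda|\,\|w\|\,|W+v|)$, and the second one $\sum b_{ij}v_iW_j$. This proves \eqref{eq:key}, and hence \eqref{eq:keysmall}.
\end{proof}

\subsection{Consequences of observability}

\begin{proposition}[Comparison]\label{prop:comparison}
If the frame is observable, then for all $x\in M$ and all $y$ near $o$ with $(x,y)\notin\Cut(M)$,
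\[
\Delta c(x,\cdot)(y)\leq C(1+\theta),\qquad\theta:=\sqrt{\sfd(x,y)\,\sfD(y,x)}.
\]
\end{proposition}
\begin{proof}
Let $\lambda=\di_yc(x,\cdot)$, so that $\theta=\sqrt{|u|\,|\lambda|}\geq|u|$. For $0<\tau\leq\delta/(1+\theta)$ we apply Lemma~\ref{lem:second} to the covector $\tau\lambda$ and the function $F=\tau c(x,\cdot)$. The corresponding curve is the last portion of the geodesic from $x$ to $y$, of relative length $\tau$. Concatenating the first portion with the trajectory of a control $u'$ gives
\[
c(x,E(u'))\leq(1-\tau)c(x,y)+\frac{1}{2\tau}\|u'\|^2,
\]
with equality at the control of $\tau\lambda$. Hence $Q_F\geq0$.

\textbf{Step 1: a quantitative Goh condition.} Take $\tau=\delta/(1+\theta)$. By \eqref{eq:key} with $v=0$, we have $B(w)\leq C\|w\|^2$ on $\ker L$, where $B$ is computed with $b(\tau\lambda)$. Let $i\neq j$ with $b_{ij}\geq0$. Consider the controls with
\[
w_i+\sqrt{-1}\,w_j=\sum_{l=1}^{n+1}a_l\,e^{2\pi\sqrt{-1}\,lt},\qquad a_l\in\R,
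\]
and all other components zero. They form a space of dimension $n+1$, which contains a non-zero $w\in\ker L$. For this control,
\[
B(w)=b_{ij}(\tau\lambda)\sum_l\frac{a_l^2}{2\pi l}\geq\frac{b_{ij}(\tau\lambda)}{2\pi(n+1)}\|w\|^2.
\]
As $b$ is skew-symmetric, $\tau|b(\lambda)|\leq C$. Therefore $\omega(\lambda)\leq C(1+\theta)$.

\textbf{Step 2: the Hessian.} By Step 1, there is a constant $\delta'\in(0,\delta]$ such that $\omega(\tau\lambda)\leq\min\{r,1\}$ for $\tau=\delta'/(1+\theta)$. Given $v$, choose $w$ as in \eqref{eq:lift}. Then $Q_F(w)\geq0$ and \eqref{eq:keysmall} give $\tau X_v^2c(x,\cdot)(y)\leq C|v|^2$. To conclude, recall that $\Delta=\sum_iX_i^2+(\mathrm{div}_\mm X_i)X_i$ and that $|X_ic(x,\cdot)(y)|\leq|u|\leq\theta$.
\end{proof}

We say that \emph{normal geodesics do not branch} if any two extremals whose projections agree on a non-trivial interval have the same projection for all times.

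\begin{lemma}[Non-branching]\label{lem:nonbranching}
In an observable structure, normal geodesics do not branch.
\end{lemma}
\begin{proof}
Suppose that $\lambda_t$ and $\lambda'_t$ project to the same curve $\gamma$ on an interval ending at $t_1$. By time reversal and connectedness, it suffices to extend the coincidence beyond $t_1$. Take an observable frame at $\gamma_{t_1}$. Just before $t_1$ both extremals have the minimal control of $\gamma$ as their control. Hence $\eta=\lambda'-\lambda$ solves the equation in \eqref{eq:adjoint} there, with zero output. Continue this solution along the projection of $\lambda$ beyond $t_1$.

For a small fixed $\tau>0$ and $t\geq t_1$ close to $t_1$, apply \eqref{eq:obs} to $\tau\lambda_t$. This gives
\[
|\phi(t)|^2\leq\frac{A^2}{\tau}\int_{t-\tau}^t|\phi|^2\leq\frac{A^2}{\tau}\int_{t_1}^t|\phi|^2.
\]
By Gronwall's lemma, $\phi=0$ near $t_1$. So $\lambda+\eta$ is an extremal near $t_1$, and it must equal $\lambda'$.
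\end{proof}

\subsection{Necessity of observability}

\begin{lemma}[Short extremals]\label{lem:short}
For any local frame there is $r>0$ with the following property. If $\omega(\lambda)\leq r$ and $L$ is onto, then $\gamma$ is a geodesic and $(\gamma_0,y)\notin\Cut(M)$.
\end{lemma}
\begin{proof}
A geodesic from $\gamma_0$ to $y$ stays in the chart, and has a control $u+w$ with $\|u+w\|\leq|u|$. Thus $\|w\|\leq2|u|$. By \eqref{eq:first} we have $X_W(y)=O(|u|\,\|w\|)$, whence $X_W^2\ell(y)=O(|u|\,|\lambda|\,\|w\|^2)$. For small $r$, \eqref{eq:second} then gives $|(u,w)|\leq\frac14\|w\|^2$. So $0\geq\|u+w\|^2-\|u\|^2\geq\frac12\|w\|^2$, and $w=0$.

Next, vary $\lambda_0$ in a direction of the kernel of the differential of $\exp_{\gamma_0}$. Let $w$ and $\eta$ be the resulting variations of the control and of the final covector. Then $Lw=0$. Differentiating the relation $(u,\cdot)=\lambda\,\di_uE$ gives
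\[
(w,\cdot)=\eta L+\lambda\,\di_u^2E(w,\cdot).
\]
Evaluating on $w$, we get $Q_\ell(w)=0$, so that $w=0$ by \eqref{eq:keysmall}. Then $\eta L=0$, hence $\eta=0$, and the variation is trivial.
\end{proof}

\begin{proposition}\label{prop:converse}
If condition \textup{(c)} of Theorem~\ref{thm:char} holds, then every local frame is observable.
\end{proposition}
\begin{proof}
Let $\lambda$ be as in Lemma~\ref{lem:short}, with $u\neq0$, and let $F=c(\gamma_0,\cdot)$. Near $y$ the minimizing control depends smoothly on the endpoint. Let $w^i$ be its derivative in the direction $X_i(y)$, so that $Lw^i=X_i(y)$. The functional $\frac12\|\cdot\|^2-F\circ E$ vanishes on minimizing controls, hence $Q_F(w^i)=0$. For small $r$, \eqref{eq:keysmall} gives
\[
\tfrac12\|w^i\|^2\leq X_i^2F(y)+1.
\]
Since $\sfG(\gamma_0,y)\leq C\omega(\lambda)$, condition (c) bounds $\sum_iX_i^2F(y)$ from above. This proves \eqref{eq:lift}, and thus \eqref{eq:obs}, for these $\lambda$. By (F4) and continuity, \eqref{eq:obs} holds whenever $\omega(\lambda)<r$.
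\end{proof}

\section{Real-analytic and generic structures are observable}\label{sec:observable}

\subsection{Real-analytic families}

The covector $\lambda$ may be large when $\omega(\lambda)$ is small, so we replace it with the covectors $\xi_i=u_i\lambda$. Along an extremal, with $z=\gamma_t$, the following closed system holds:
\begin{equation}\label{eq:system}
\begin{gathered}
\dot z=X_u,\qquad\dot u_j=\sum_iu_ib_{ij},\qquad\dot b_{jl}=\sum_i\langle\xi_i,[X_i,[X_j,X_l]]\rangle,\\
\dot\xi_j=\sum_ib_{ij}\xi_i-\xi_j\,DX_u,\qquad\dot\eta=-\eta\,DX_u.
\end{gathered}
\end{equation}
All vector fields are evaluated at $z$. If $\omega=\omega(\lambda)$ is small, Gronwall's lemma gives $|\lambda_t|\leq C|\lambda|$, and then on $[0,1]$
\begin{equation}\label{eq:bounds}
|z-y|\leq C|u|\leq C\omega,\qquad|\xi|\leq C\omega^2,\qquad|b|\leq C\omega,\qquad|\eta_t|\leq C|\eta|.
\end{equation}

\begin{proposition}[Real-analytic families]\label{prop:analytic}
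Let $X_1(z;\sigma),\dots,X_k(z;\sigma)$ be vector fields near $0\in\R^n$, depending on a parameter $\sigma\in\R^e$, and real-analytic in $(z,\sigma)$ near $(0,\sigma_0)$. For every $p\in\mathbb N$ there are $r,A>0$ such that, if $|y|$, $|\sigma-\sigma_0|$ and $\omega(\lambda)$ are at most $r$, then all outputs satisfy
\[
\|\phi\|_{C^p([0,1])}\leq A\|\phi\|.
\]
In particular, real-analytic structures are observable.
\end{proposition}
\begin{proof}
Let $R$ be the ring of polynomials in $(u,b,\xi)$ whose coefficients are germs at $(0,\sigma_0)$ of real-analytic functions of $(z,\sigma)$. It is Noetherian. We grade it by giving weight one to $u$ and $b$, and weight two to $\xi$.

Let $\mathcal L$ be the derivation defined by \eqref{eq:system} and $\dot\sigma=0$, and regard $\phi_i=\langle\eta,X_i(z;\sigma)\rangle$ as a function of these variables. Then $\mathcal L^j\phi_i$ is a linear form in $\eta$ whose coefficients belong to $R$ and are homogeneous of weight $j$. The submodule of $R^n$ generated by all these forms is finitely generated. Hence, for some $m>p$,
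\[
\mathcal L^m\phi=\sum_{j<m}a_j\,\mathcal L^j\phi,
\]
where the $a_j$ are $k\times k$ matrices over $R$. Keeping only the terms of weight $m$, we may assume that $a_j$ is homogeneous of weight $m-j\geq1$. By \eqref{eq:bounds}, for small $r$ every output therefore satisfies
\[
\sup_{[0,1]}|\phi^{(m)}|\leq Cr\,\|\phi\|_{C^{m-1}}.
\]
On the other hand, Taylor's formula and the equivalence of norms on polynomials of degree less than $m$ give $\|\phi\|_{C^{m-1}}\leq C_m(\|\phi\|+\sup|\phi^{(m)}|)$. For small $r$, the last term is absorbed.
\end{proof}

\subsection{Structures of finite type}

Let $\cJ^p$ be the space of $p$-jets at $0$ of $k$-tuples of vector fields on $\R^n$. Jets at other points are identified with elements of $\cJ^p$ by translation. For $j\leq p$ we can write
\[
\phi^{(j)}(1)=P_j(\sigma,\lambda,\eta),
\]
where $\sigma\in\cJ^p$ is the jet of the frame at $y$. The $P_j$ are universal polynomial maps, homogeneous of degree $j$ in $\lambda$ and linear in $\eta$. Consider the semialgebraic set
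\[
\cZ^p=\{\sigma\in\cJ^p\mid P_0=\dots=P_p=0\text{ for some }\lambda,\eta\text{ with }u\neq0,\ \eta\neq0\}.
\]
It consists of the jets for which some non-constant normal curve is abnormal up to order $p$. For the facts on semialgebraic sets used below we refer to \cite[Ch.~2]{BCR}.

\begin{definition}[Finite type]\label{def:finitetype}
A structure is of \emph{finite type} if every point $o$ has a local frame whose $p$-jet at $o$ lies outside the closure of $\cZ^p$, for some $p$.
\end{definition}

\begin{proposition}\label{prop:finitetype}
Structures of finite type are observable.
\end{proposition}
\begin{proof}
Let $S\subset\cJ^p$ be a closed ball centred at the jet at $o$ and disjoint from $\cZ^p$. The minimum of $\sum_j|P_j|^2$ over $\sigma\in S$, $|u|=|\eta|=1$, $|\lambda|\leq\Lambda$ is a positive semialgebraic function of large $\Lambda$. It is thus bounded below by a power of $\Lambda$. So there are $q\in\mathbb N$ and $c_0>0$ such that
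\[
\max_{j\leq p}|P_j(\sigma,\lambda,\eta)|\geq c_0(1+|\lambda|)^{-q}\qquad\text{if }\sigma\in S,\ |u|=|\eta|=1.
\]
Now let $y$ be near $o$, let $\omega(\lambda)\leq r$ with $r$ small, and let $|\eta|=1$. If $u=0$, the output is constant and \eqref{eq:obs} is clear. Otherwise the covector $\lambda/|u|$ has norm at most $|u|^{-2}$, and by homogeneity
\begin{equation}\label{eq:loj}
\max_{j\leq p}|\phi^{(j)}(1)|\geq c_1|u|^{p+2q}.
\end{equation}

Let $\tilde X_i$ be the Taylor polynomial of $X_i$ at $y$, of degree $p+2q+2$. Let $\tilde\phi$ be the output for $\tilde X$ with the same $\lambda$ and $\eta$. Polynomial frames of this degree form a real-analytic family, parametrized by their coefficients. So Proposition~\ref{prop:analytic} gives $\|\tilde\phi\|_{C^p}\leq A\|\tilde\phi\|$, uniformly for $y$ near $o$. Since $\tilde\phi$ also satisfies \eqref{eq:loj}, we get $A\|\tilde\phi\|\geq c_1|u|^{p+2q}$.

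The systems \eqref{eq:system} for $X$ and $\tilde X$ have the same data at $t=1$, and both solutions obey \eqref{eq:bounds}. The systems involve at most two derivatives of the frame. Hence, in the region \eqref{eq:bounds}, their right-hand sides differ by $O(|u|^{p+2q+1})$. By Gronwall's lemma,
\[
\sup_{[0,1]}|\phi-\tilde\phi|\leq C|u|^{p+2q+1}\leq C'|u|\,\|\tilde\phi\|.
\]
For small $r$ we conclude that $|\phi(1)|\leq(A+1)\|\tilde\phi\|\leq2(A+1)\|\phi\|$.
\end{proof}

To speak of genericity, fix a Euclidean vector bundle $\mathbf U\to M$ of rank $k\geq2$. A smooth bracket-generating morphism $\mathbf U\to TM$ defines a sub-Riemannian structure, and the images of local orthonormal frames of $\mathbf U$ are local frames. This covers both families of $k$ global vector fields and distributions of rank $k$ with a metric.

\begin{proposition}[Fat and generic structures]\label{prop:generic}
Fat structures are of finite type. If $M$ is compact, the bracket-generating morphisms $\mathbf U\to TM$ of finite type contain a subset which is open and dense in the $C^\infty$ topology.
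\end{proposition}
\begin{proof}
The equations $P_0=P_1=0$ say that $\eta$ annihilates all $X_j$ and all $[X_u,X_j]$. The jets for which this happens with some unit vectors $u$ and $\eta$ form a closed set containing $\cZ^1$. By definition, an orthonormal frame of a fat distribution avoids this set.

\textbf{Step 1: the codimension of $\cZ^p$.} Let $(\sigma,\lambda,\eta)$ be a common zero of $P_0,\dots,P_p$ with $u\neq0$ and $\eta\neq0$, and let $X$ represent $\sigma$. We shift time so that the base point is reached at $t=0$. Since $\dot\gamma_0\neq0$, there is a smooth function $T$ near $\gamma_0$ with $T(\gamma_t)=t$. The covectors $\lambda$ and $\eta$ are independent, because $P_0=0$ and $u\neq0$. We can thus choose smooth curves $V(t)\in\R^n$ and $a(t)\in\R^k$ with
\[
\langle\lambda_t,V(t)\rangle=0,\qquad\langle\eta,V(0)\rangle=1,\qquad a(t)\cdot u(t)=0,\qquad|a(t)|=1.
\]
For $0\leq j\leq p$, perturb $X_i$ to $X_i+\ve Z_i$, where $Z_i=T^ja_i(T)V(T)$. Along $\gamma$ we have
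\[
\langle\lambda_t,Z_i\rangle=0,\qquad Z_{u(t)}=0,\qquad DZ_{u(t)}=t^j(u\cdot\dot a)\,V\otimes\di T.
\]
Thus $(\gamma_t,\lambda_t)$ remains an extremal, with the same control, while $\partial_\ve\eta_t=O(t^{j+1})$. It follows that $\partial_\ve\phi(t)=t^ja(0)+O(t^{j+1})$. In other words, $\partial_\ve P_l=0$ for $l<j$, and $\partial_\ve P_j=j!\,a(0)$.

So the $p+1$ functions $a(0)\cdot P_j$ have independent differentials at our point. The set of such zeros therefore has codimension at least $p+1$ in $\cJ^p\times\R^{2n}$. Semialgebraic dimension does not increase under projection or closure. For $p=3n$, the closure of $\cZ^p$ has codimension at least $n+1$.

\textbf{Step 2: transversality.} Cover $M$ by finitely many compact sets $K$, each inside a chart with an orthonormal frame of $\mathbf U$. For each $K$, it is an open condition that the $p$-jets of $X$ along $K$ avoid $\overline{\cZ^p}$.

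To prove density, add to $X$ a $k$-tuple $Z$ of polynomial fields of degree at most $p$, cut off away from $K$. For each $y\in K$, the map sending $Z$ to the jet of $X+Z$ at $y$ is an affine isomorphism onto $\cJ^p$. Hence the $Z$ for which the condition fails form a smooth image of $K\times\overline{\cZ^p}$, which is negligible by Step 1. Finally, intersect these finitely many open and dense sets.
\end{proof}

\section{From comparison to the curvature-dimension condition}\label{sec:transport}

In this section $M$ need not be compact, and controls refer to a global generating family.

\begin{theorem}[Density estimate]\label{thm:density}
Assume that normal geodesics do not branch, and that
\[
\Delta c(x,\cdot)(y)\leq\sfN(\sfG(x,y)),\qquad\forall\,(x,y)\notin\Cut(M),\ x\neq y,
\]
where $\sfN:[0,+\infty)\to[1,+\infty)$ is smooth, non-decreasing and unbounded. Set
\[
\beta_t(\theta)=\exp\Big(-\int_t^1\sfN(s\theta)\,\frac{\di s}{s}\Big),\qquad\beta_t(+\infty)=0.
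\]
Let $\mu_0$ and $\mu_1=\rho_1\mm$ be probability measures with compact disjoint supports. Then every optimal dynamical plan $\nu$ between them satisfies
\begin{equation}\label{eq:density}
(\ee_t)_\sharp\left(\frac{\beta_t(\sfG(\gamma_0,\gamma_1))}{\rho_1(\gamma_1)}\,\nu\right)\leq\mm,\qquad\forall\,t\in(0,1).
\end{equation}
Moreover, $\CD(t^n\beta,n)$ holds in the strong sense with gauge $\sfG$.
\end{theorem}

Here $\beta$ is the distortion coefficient of any positive solution of $\theta\sfs'=\sfN\sfs$, and $\beta_t$ is continuous and non-increasing. The choice $\sfN(\theta)=N+C\theta$ gives \eqref{eq:beta}.

\subsection{Geodesics with finite gauge}

The first lemma is an instance of Clarke's principle that calm problems are normal \cite{Cl}.

\begin{lemma}\label{lem:calm}
If $\sfD(x,y)<+\infty$, then every geodesic from $x$ to $y$ is normal, and has an initial covector of norm at most $\sfD(x,y)$.
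\end{lemma}
\begin{proof}
Let $u$ be the minimal control of the reversed geodesic, and $E$ the end-point map based at $y$. For $\Lambda>\sfD(x,y)$ and small $\ve$,
\[
\tfrac12\|u+\ve w\|^2\geq c(E(u+\ve w),y)\geq\tfrac12\|u\|^2-\Lambda\,\sfd_R(E(u+\ve w),x).
\]
Hence $|(u,w)|\leq\sfD(x,y)\,|\di_uE(w)|$ for all $w$. The Hahn--Banach theorem yields a normal multiplier at $x$ of norm at most $\sfD(x,y)$.
\end{proof}

\begin{lemma}[cf.~\cite{AL}]\label{lem:hopflax}
Let $g$ be bounded and $\sfd_R$-Lipschitz, let $t\in(0,1]$, and set $g_t(z)=\min_x\{g(x)+c(x,z)/t\}$. Then $g_t$ is locally $\sfd_R$-Lipschitz. Suppose that $g_t$ is differentiable at $z$, and that $\gamma$ is a geodesic such that $\gamma_t=z$ and $\gamma_0$ attains the minimum. Then $\gamma|_{[0,t]}$ is the projection of the extremal with $\lambda_t=\di_zg_t$.
\end{lemma}
\begin{proof}
Let $u\in L^2([0,t])$ be the control of an optimal curve ending at $z$, and let $\Phi$ be its flow from time $t$ to time $0$. Using $u$ also for the endpoint $z'$ gives $g_t(z')-g_t(z)\leq g(\Phi(z'))-g(\Phi(z))$. Since $\int|u|^2\leq4\sup|g|$, these flows are uniformly Lipschitz on compact sets. This proves the first claim.

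For the second one, the control of $\gamma|_{[0,t]}$ minimizes $\frac12\int_0^t|u|^2-g_t(E(u))$, where $E$ is the end-point map in time $t$ based at $\gamma_0$. Differentiating gives the Lagrange multiplier rule with multiplier $\di_zg_t$.
\end{proof}

Call a geodesic \emph{regular} if it is normal and its initial covector is a regular point of the exponential map. If normal geodesics do not branch, then by (F1) a regular geodesic $\gamma$ has no non-trivial abnormal segment. Any geodesic which agrees with $\gamma$ on a non-trivial interval is then not abnormal, hence normal, hence equal to $\gamma$.

\begin{lemma}[Contraction to a point]\label{lem:dirac}
Under the assumptions of Theorem~\ref{thm:density}, let $A\not\ni x$ be a Borel set on which $\sfG(x,\cdot)\leq\theta<+\infty$. For $t\in(0,1)$, let $A_t$ be the set of points $\gamma_t$, where $\gamma$ is a regular geodesic from $x$ to $A$. Then $\mm(A_t)\geq\beta_t(\theta)\,\mm(A)$.
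\end{lemma}
\begin{proof}
Let $S$ be the Borel set of initial covectors of these geodesics. By Lemma~\ref{lem:calm} and Sard's theorem, $\exp_x(S)$ has full measure in $A$.

Take $\lambda\in S$, with geodesic $\gamma$. Since $\lambda$ is its only initial covector, $|\lambda|\leq\sfD(x,\gamma_1)$. For $0<s<1$, a second geodesic from $x$ to $\gamma_s$ could be continued by $\gamma|_{[s,1]}$, which is impossible by the observation above. Together with (F3), this shows that $(x,\gamma_s)\notin\Cut(M)$. In particular $\exp_x(t\,\cdot)$ is injective on $S$, and
\[
\sfG(x,\gamma_s)=s\sqrt{\sfd(x,\gamma_1)|\lambda|}\leq s\theta.
\]
Integrating \eqref{eq:liouville}, we find $J(t)\geq\beta_t(\theta)J(1)$. By the area formula,
\[
\mm(A_t)=\int_SJ(t)\geq\beta_t(\theta)\int_SJ(1)\geq\beta_t(\theta)\,\mm(A).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}

Let $K_i=\mathrm{supp}\,\mu_i$. By Kantorovich duality \cite{V}, there are continuous functions $\varphi$ on $K_0$ and $\psi$ on $K_1$, with $\psi(y)-\varphi(x)\leq c(x,y)$, such that $\nu$ is concentrated on the compact set
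\[
\cT=\{\gamma\text{ geodesic from }K_0\text{ to }K_1\mid\psi(\gamma_1)-\varphi(\gamma_0)=c(\gamma_0,\gamma_1)\}.
\]
We use a countable set of indices $a=(B,\Lambda,R)$. Here $\Lambda,R>0$ are rational, and $B$ is an open $\sfd_R$-ball with rational radius and centre in a countable dense set. Let $2B$ be the concentric ball of twice the radius, and define the compact sets
\begin{align*}
A_a&=\{y\in K_1\mid\text{on $2B$, $c(\cdot,y)$ is $\Lambda$-Lipschitz for $\sfd_R$ and }\sfd(\cdot,y)\leq R\},\\
\cT_a&=\{\gamma\in\cT\mid\gamma_0\in\overline B,\ \gamma_1\in A_a\}.
\end{align*}
On the whole product $\overline B\times A_a$ we have $\sfD\leq\Lambda$, and hence $\sfG\leq\theta_a:=\sqrt{\Lambda R}$ off the diagonal. By the definition of $\sfD$,
\begin{equation}\label{eq:inf}
\sfG(\gamma_0,\gamma_1)=\inf\{\theta_a\mid\gamma\in\cT_a\},\qquad\forall\,\gamma\in\cT,
\end{equation}
with $\inf\emptyset=+\infty$. All geodesics in $\cT^*:=\bigcup_a\cT_a$ are normal, by Lemma~\ref{lem:calm}.

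\medskip
\textbf{Step 1: essential injectivity.} We claim that for each $t\in(0,1]$ there is a negligible Borel set $\Sigma_t$ such that each point outside $\Sigma_t$ equals $\gamma_t$ for at most one $\gamma\in\cT^*$.

Fix $a$ with $\cT_a\neq\emptyset$, and let $h(x)=\max_{y\in A_a}\{\psi(y)-c(x,y)\}$. This function is Lipschitz on $2B$, and $h(\gamma_0)=\varphi(\gamma_0)$ for $\gamma\in\cT_a$. Take a Lipschitz cut-off $0\leq\chi\leq1$, supported in $2B$ and equal to one on $\overline B$. Then $g^a=\chi h+(1-\chi)\max\psi$ is bounded and Lipschitz, $g^a\geq h$ on $M$, and $g^a=h$ on $\overline B$.

For $\gamma\in\cT_a$ and $x\in M$, concatenation gives $c(x,\gamma_1)\leq c(x,\gamma_t)/t+(1-t)c(\gamma_0,\gamma_1)$. Hence
\[
g^a(x)+\frac{c(x,\gamma_t)}{t}\geq\psi(\gamma_1)-(1-t)c(\gamma_0,\gamma_1),
\]
with equality at $x=\gamma_0$. The same holds with $\varphi$ in place of $g^a$, for $x\in K_0$. So $\gamma_0$ attains the minimum defining $g^a_t(\gamma_t)$, and
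\[
g^a_t(z)=\min_{x\in K_0}\Big\{\varphi(x)+\frac{c(x,z)}{t}\Big\},\qquad\forall\,z\in\ee_t(\cT_a).
\]
The right-hand side does not depend on $a$. Thus, for any two indices, the locally Lipschitz functions $g^a_t$ and $g^{a'}_t$ agree on $\ee_t(\cT_a)\cap\ee_t(\cT_{a'})$. At almost every point of this set they are differentiable and have the same differential. Let $\Sigma_t$ be a negligible Borel set containing the exceptional points of all pairs $(a,a')$, including those with $a=a'$.

If $\gamma,\gamma'\in\cT^*$ and $\gamma_t=\gamma'_t\notin\Sigma_t$, then $\gamma=\gamma'$ on $[0,t]$ by Lemma~\ref{lem:hopflax}. Both geodesics are normal, so they coincide.

\medskip
\textbf{Step 2: an inequality for sets.} Let $t\in(0,1)$, and let $\cG\subseteq\cT_a\setminus\ee_1^{-1}(\Sigma_1)$ be compact and non-empty. We claim that
\begin{equation}\label{eq:sets}
\mm(\ee_t(\cG))\geq\beta_t(\theta_a)\,\mm(\ee_1(\cG)).
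\end{equation}
Choose a dense sequence $(x_i)$ in $\ee_0(\cG)$. For fixed $j$, split $\ee_1(\cG)$ into Borel sets $A^1,\dots,A^j$, according to the first index $i\leq j$ which minimizes $\varphi(x_i)+c(x_i,y)$. Let $\cG_j$ be the set of regular geodesics from $x_i$ to $A^i$, for $i\leq j$.

Suppose that $\gamma,\gamma'\in\cG_j$, ending in $A^i$ and $A^l$, meet at time $t$. The choice of the partition gives
\[
c(x_i,\gamma_1)+c(x_l,\gamma'_1)\leq c(x_i,\gamma_1')+c(x_l,\gamma_1).
\]
The left-hand side is the total energy of the two curves obtained by exchanging $\gamma$ and $\gamma'$ at time $t$. So both these curves are geodesics. One of them agrees with the regular geodesic $\gamma$ on $[0,t]$, and therefore equals $\gamma$. It follows that $\gamma_1=\gamma'_1$ and $i=l$. We may thus sum the inequalities of Lemma~\ref{lem:dirac} over $i$, obtaining
\[
\mm(\ee_t(\cG_j))\geq\beta_t(\theta_a)\,\mm(\ee_1(\cG)).
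\]

As $j\to\infty$, the functions $\min_{i\leq j}\{\varphi(x_i)+c(x_i,\cdot)\}$ converge to $\psi$, uniformly on $\ee_1(\cG)$. Hence any limit point of a sequence $\gamma^j\in\cG_j$ belongs to $\cT_a$ and ends in $\ee_1(\cG)$. By Step 1 at time one, it belongs to $\cG$. By the Arzel\`a--Ascoli theorem, any neighbourhood of the compact set $\ee_t(\cG)$ contains $\ee_t(\cG_j)$ for large $j$. This proves \eqref{eq:sets}.

\medskip
\textbf{Step 3: the density estimate.} The finite measure $\tilde\nu=\rho_1(\gamma_1)^{-1}\nu$ satisfies $(\ee_1)_\sharp\tilde\nu\leq\mm$. Let $\Omega\subseteq M$ be Borel. Take finitely many indices, ordered by non-decreasing $\theta_a$, and let $\mathcal S_a$ be $\cT_a$ minus the preceding sets. Choose compact sets
\[
\cG_a\subseteq\big(\mathcal S_a\cap\ee_t^{-1}(\Omega)\big)\setminus\ee_1^{-1}(\Sigma_1).
\]
By Step 1, the sets $\ee_t(\cG_a)\subseteq\Omega$ overlap only inside $\Sigma_t$. So \eqref{eq:sets} gives
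\[
\sum_a\beta_t(\theta_a)\,\tilde\nu(\cG_a)\leq\sum_a\mm(\ee_t(\cG_a))\leq\mm(\Omega).
\]
By inner regularity, the integral of $\max_a\beta_t(\theta_a)\mathbf 1_{\cT_a}$ over $\ee_t^{-1}(\Omega)$ with respect to $\tilde\nu$ is at most $\mm(\Omega)$. Exhausting the set of indices, we obtain \eqref{eq:density} from \eqref{eq:inf} and monotone convergence.

\medskip
\textbf{Step 4: the entropy inequality.} Let $I_0$ and $I_1$ be the two summands on the right of \eqref{eq:CD}, for our $\beta$ and $\sfF=\sfG$. We show that $\U_n(\mu_t)\geq I_1$. We may assume that $I_1>0$. Then $\varpi=\beta_t(\sfG(\gamma_0,\gamma_1))/\rho_1(\gamma_1)$ is positive $\nu$-a.e., and $\log\varpi\in L^1(\nu)$. By \eqref{eq:density}, $\mu_t$ has a density $\rho_t$, and $\int\rho_t(\gamma_t)\varpi\,\di\nu\leq\int\rho_t\,\di\mm=1$. Since $\log s\leq s-1$,
\[
\Ent(\mu_t|\mm)\leq-\int\log\varpi\,\di\nu=\Ent(\mu_1|\mm)-\int\log\beta_t(\sfG(\gamma_0,\gamma_1))\,\di\nu,
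\]
which is the claim. The same argument for the reversed plan gives $\U_n(\mu_t)\geq I_0$. Therefore $\U_n(\mu_t)\geq(1-t)I_0+tI_1$, which is \eqref{eq:CD} for the coefficient $t^n\beta_t$.\qed

\subsection{Proof of Theorems~\ref{thm:char} and~\ref{thm:main}}

In Theorem~\ref{thm:char}, the implication (a)$\Rightarrow$(b) is immediate. Assume (b). The inequality of Lemma~\ref{lem:jacobian} is an equality at $t=1$. Differentiating it there and using \eqref{eq:liouville}, we obtain (c). The implication (c)$\Rightarrow$(d) is Proposition~\ref{prop:converse}.

Assume (d). On a compact manifold, Gronwall's lemma gives $|\lambda_1|\leq C|\lambda_0|$ for all lifts of geodesics. Thus $\sfD(y,x)\leq C\sfD(x,y)$ outside the cut locus, and Proposition~\ref{prop:comparison} with a finite covering yields (c). By Lemma~\ref{lem:nonbranching} we can apply Theorem~\ref{thm:density} with $\sfN(\theta)=N+C\theta$. This proves (a), with $N+n$ in place of $N$.

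Theorem~\ref{thm:main} now follows from Propositions~\ref{prop:analytic} and~\ref{prop:finitetype}.\qed

\section{Examples and applications}\label{sec:examples}

\subsection{Martinet-type tori: proof of Theorem~\ref{thm:optimal}}

On $(\R/2\pi\mathbb Z)^3$, with the Lebesgue measure, consider
\[
X_1=\partial_1+\big(1-\cos x_2+h(x_1)\sin x_2\big)\partial_3,\qquad X_2=\partial_2,
\]
where $h$ is smooth and periodic. The coefficients of $\partial_3$ in $[X_2,X_1]$ and $[X_2,[X_2,X_1]]$ never vanish together, so the family is bracket-generating. As reference we take the metric for which $X_1,X_2,\partial_3$ are orthonormal.

\begin{lemma}\label{lem:martinet}
Let $h=0$, and assume $\MCP(\beta)$ with the natural gauge $f(\sfd,\sfD)$. Then
\begin{equation}\label{eq:martinet}
\beta_t\Big(f\big(a,\sqrt{a^2+\kappa^4/a^2}\big)\Big)\leq\frac{j(t\kappa)}{j(\kappa)},\qquad\forall\,a\in(0,1],\ \kappa>0,\ t\in(0,1),
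\end{equation}
where $j(\theta)=\theta\cosh\theta\sinh^2\theta+\theta^2\sinh\theta-2\theta^3\cosh\theta$.
\end{lemma}
\begin{proof}
Consider the extremal from the origin with initial covector $(a,\ve,-\kappa^2/a)$. Hamilton's equations read
\[
\dot x_1=a-\tfrac{\kappa^2}{a}(1-\cos x_2),\qquad\ddot x_2=\tfrac{\kappa^2}{a}\,\dot x_1\sin x_2,\qquad\dot x_3=\dot x_1(1-\cos x_2).
\]
Let $S(t)=\sinh(\kappa t)/\kappa$ and $I(t)=\int_0^tS^2$. By parity in $\ve$,
\[
x_1=at+O(\ve^2),\qquad x_2=\ve S+O(\ve^3),\qquad x_3=\tfrac12a\ve^2I+O(\ve^4),
\]
with smooth remainders. The Jacobian determinant of $(a,\ve,\kappa)\mapsto(x_1,x_2,x_3)$ is therefore
\[
\tfrac12ta\ve^2\,S^3\,\partial_\kappa(I/S^2)+O(\ve^4).
\]
Write $I/S^2=t\,g(\kappa t)$, where
\[
g(\theta)=\int_0^1\frac{\sinh^2(\theta s)}{\sinh^2\theta}\,\di s=\frac12\Big(\frac{\coth\theta}{\theta}-\frac1{\sinh^2\theta}\Big).
\]
The integrand has negative derivative in $\theta$ for $0<s<1$, so $j(\theta)=-2\theta^3\sinh^3\theta\,g'(\theta)$ is positive. The determinant equals $-a\ve^2j(\kappa t)/(4\kappa^6)+O(\ve^4)$. Hence $J(1)\neq0$ for small $\ve\neq0$, and $J(t)/J(1)\to j(t\kappa)/j(\kappa)$ as $\ve\to0$.

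We check minimality for small $\ve$. Projecting onto $(x_1,x_2)$ shows that the segment with control $\bar u=(a,0)$ is the only geodesic from the origin to $(a,0,0)$. So the controls of all geodesics to the endpoint of our extremal tend to $\bar u$ in $L^2$: they converge weakly, and their norms converge. The control $u^\ve$ of the extremal also tends to $\bar u$. It is a critical point of
\[
\Psi_\ve(u)=\tfrac12\|u\|^2-\langle\lambda_1^\ve,E(u)\rangle,
\]
where $\lambda^\ve_1$ is the final covector and $E$ is written in coordinates. We compute
\[
\di^2_{\bar u}\Psi_0(w,w)=\|w\|^2+\kappa^2\int_0^1\Big(\int_0^tw_2\Big)^2\di t.
\]
Thus $\Psi_\ve$ is strictly convex on a fixed ball around $\bar u$, for all small $\ve$. It follows that $u^\ve$ is the unique minimizing control.

For small $\ve\neq0$ the endpoints are therefore outside the cut locus. They satisfy $\sfd^2=a^2+\ve^2$ and $\sfD^2=a^2+\ve^2+\kappa^4/a^2$. Apply Lemma~\ref{lem:jacobian} and let $\ve\to0$.
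\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Note that $j(\theta)\sim\theta e^{3\theta}/8$ as $\theta\to+\infty$.

\textbf{Proof of (i).} If \eqref{eq:threshold} holds, then on a compact manifold $\sfG\leq C'(1+f(\sfd,\sfD))$ off the diagonal. Since $e^{-(1-t)}\geq t$,
\[
t^Ne^{-C(1-t)\sfG}\geq t^{N+CC'}e^{-CC'(1-t)f(\sfd,\sfD)},
\]
and Theorem~\ref{thm:main} applies.

Conversely, suppose that $f(1,s_i)/\sqrt{s_i}\to0$ for some $s_i\to+\infty$, and that $\MCP(\beta)$ holds on the torus with $h=0$. Fix $\kappa$ and take $a_i=\kappa(s_i^2-1)^{-1/4}$ in \eqref{eq:martinet}. The argument of $\beta_t$ is then $a_if(1,s_i)$, which tends to zero. Hence $t^N\leq j(t\kappa)/j(\kappa)$ for every $\kappa$. Letting $\kappa\to+\infty$ gives a contradiction.

\textbf{Proof of (ii).} For $f(a,s)=\sqrt{as}$, letting $a\to0$ in \eqref{eq:martinet} yields
\[
\beta_{1/2}(\kappa)\leq\frac{j(\kappa/2)}{j(\kappa)}\sim\tfrac12e^{-3\kappa/2}.
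\]

\textbf{Proof of (iii).} Take $h=0$ on $[-1,0]$ and $h>0$ on $(0,1]$. This is a variant of the branching example of \cite{MR}. The curve $\gamma_t=(a(t-\frac12),0,0)$ has the normal lift $\lambda=a\,\di x_1$, for which $\omega(\lambda)=a$. Along it, \eqref{eq:adjoint} becomes
\[
\dot\eta^1=\dot\eta^3=0,\qquad\dot\eta^2=-a\,h(x_1)\,\eta^3,\qquad\phi=(\eta^1,\eta^2).
\]
So a segment of $\gamma$ is abnormal exactly when $h$ vanishes identically on it. For small $a>0$, Lemma~\ref{lem:short} gives $(\gamma_0,\gamma_1)\notin\Cut(M)$, and any natural gauge is finite at this pair. But $\gamma|_{[0,1/2]}$ is abnormal, so $J(1/2)=0$ by (F1). By Lemma~\ref{lem:jacobian}, no $\MCP(\beta)$ can hold.
\end{proof}

\subsection{Lie groups}

The next result applies to all Carnot groups, including the Engel group and the other groups for which \cite{BoR} rules out the classical $\MCP$.

\begin{corollary}[Left-invariant structures]
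Let $M$ be a connected $n$-dimensional Lie group with a left-invariant sub-Riemannian structure, measure and reference. Then $\CD(\beta,n)$ holds in the strong sense with gauge $\sfG$, where $\sfs(\theta)=\theta^N\exp(e^{C\theta})$ for some $N,C$.
\end{corollary}
\begin{proof}
The structure is real-analytic, hence observable, and by invariance Proposition~\ref{prop:comparison} holds at all points with one constant. In a left-invariant trivialization, Gronwall's lemma gives $|\lambda_1|\leq e^{C\sfd}|\lambda_0|$. Since $\sfd\leq\sfG$, Theorem~\ref{thm:density} applies with $\sfN(\theta)=N+C\theta e^{C\theta}$, for large $N$ and $C$.
\end{proof}

\subsection{Riemannian approximations}

For the canonical variation of the Heisenberg group, a uniform curvature-dimension bound was found in \cite[Sec.~10.3]{BMR}. The phenomenon is general. Let $H_R$ be the Hamiltonian of $g_R$, and let $\sfd_\alpha$ be the distance with Hamiltonian $\cos^2\alpha\,H+\sin^2\alpha\,H_R$, for $\alpha\in[0,\pi/2]$. Then $\sfd_R\leq\sfd_\alpha\leq\sfd_0=\sfd$, and $\sfd_\alpha$ is Riemannian for $\alpha>0$.

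\begin{corollary}[Uniform $\CD$ for the approximations]
Let $M$ be compact, and let $M$, the structure and $g_R$ be real-analytic. Then the spaces $(M,\sfd_\alpha,\mm)$, with their gauges $\sqrt{\sfd_\alpha\sfD_\alpha}$, all satisfy $\CD(\beta,n)$ for a single $\beta$ of the form \eqref{eq:beta}.
\end{corollary}
\begin{proof}
If $Z_1,\dots,Z_n$ is a real-analytic local orthonormal frame of $g_R$, the fields $\cos\alpha\,X_i$ and $\sin\alpha\,Z_j$ form a real-analytic family of local frames. By Proposition~\ref{prop:analytic} and the compactness of $M\times[0,\pi/2]$, they are observable with uniform constants. The remaining constants in the proof of (d)$\Rightarrow$(a) depend only on $\mm$, the diameter and finitely many derivatives of the frames.
\end{proof}

\subsection{Comparison with the classical and the fat case}

\begin{remark}[Classical coefficients]
Since $s\coth s\geq\max\{1,s\}$, the coefficient \eqref{eq:beta} is bounded below by the Riemannian one with
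\[
\sfs(\theta)=\theta\sinh(C\theta/N)^{2N}.
\]
So Theorem~\ref{thm:main} also holds with the distortion coefficients of a hyperbolic space, evaluated at $\sqrt{\sfd\,\sfD}$ instead of $\sfd$. If $\sfG\leq G_0$, then $\beta_t(\sfG)\geq t^{N+CG_0}$, and the classical $\MCP(0,N+CG_0)$ follows. In step two $\sfD$ is bounded \cite{AL}, and we recover \cite[Cor.~9.24]{BMR} and the theorem of \cite{BaR} on compact manifolds.
\end{remark}

\begin{remark}[The order in the fat case]\label{rmk:fat}
Let $M$ be compact and fat of rank $k$, and use orthonormal local frames. Let $(x,y)\notin\Cut(M)$, with small final covector $\lambda$. Apply \eqref{eq:keysmall} to $F=c(x,\cdot)$ and to the controls $w^i$ of least norm with $Lw^i=X_i(y)$. This gives
\[
\Delta F(y)\leq\mathcal K+C|\lambda|,\qquad\mathcal K=\sum_i\|w^i\|^2=\sum_l|\phi^l(1)|^2,
\]
where $(\phi^l)$ is an $L^2$-orthonormal basis of the space of outputs.

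Any output satisfies $\phi=\phi(1)+O(|\lambda|\,|\eta|)$. If $\eta$ annihilates the distribution, then $\phi(t)=(t-1)\dot\phi(1)+O(|u|\,|\lambda|\,|\eta|)$, and $|\dot\phi(1)|\geq c_0|u|\,|\eta|$ by fatness. So the space of outputs has a basis which is uniformly within $O(|\lambda|)$ of an orthonormal basis of $\R^k\oplus(t-1)V$, for some $V\subseteq\R^k$ of dimension $n-k$. Using the Legendre polynomials $1$ and $\sqrt3(2t-1)$, we find $\mathcal K=k+3(n-k)+O(|\lambda|)$.

For the other covectors we use Theorem~\ref{thm:char}(c). Altogether, $\Delta c\leq3n-2k+C\sfD$ outside the cut locus. By \eqref{eq:liouville} and the interpolation inequalities of \cite{BR}, applied as in \cite[Sec.~8.3]{BMR}, we obtain $\CD(\beta,n)$ with gauge $\sfD$ and $\sfs(\theta)=\theta^{3n-2k}e^{C\theta}$. This is the order of \cite[Thm.~9.23]{BMR}.
\end{remark}

\end{document}
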